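\documentclass[12pt]{amsart}

\usepackage[colorlinks=true,linkcolor=blue]{hyperref}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\Kbar}{\overline{K}}
\newcommand{\Qt}{\widetilde{Q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fP}{\mathfrak{P}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Nm}{N}

\begin{document}

\title[An open image theorem for cubic polynomials]
{An open image theorem for cubic polynomials with colliding critical points}
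\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{37P05, 37P15, 11R32, 20E08}

\begin{abstract}
Let $f$ be a cubic polynomial whose two finite critical points collide at the
$\ell$-th iterate. Benedetto, DeGroot, Ni, Seid, Wei, and Winton showed that the
arboreal Galois groups of $f$ lie in an explicit group $\Qt_{\ell,\infty}$, and
that they are as large as possible if a suitable infinite sequence of primitive
prime divisors exists. We remove the need for such primes. Over a number field,
when the critical orbit is infinite, we prove unconditionally that the Galois
group at a non-postcritical root point has finite index in $\Qt_{\ell,\infty}$
if and only if that point is eventually stable. For many $f$ we deduce that the
index is finite unless the point is periodic. We also prove that the group is as
large as possible for all root points outside a set of density zero. The proofs
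rest on a necessary and sufficient condition for maximality that holds over any
field of characteristic other than $2$ and $3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be a field of characteristic other than $2$ and $3$, and let $f\in K[z]$
be a cubic polynomial with critical points $\gamma_1,\gamma_2\in\Kbar$. Write
$f^n$ for the $n$-th iterate of $f$. Given $x_0\in K$, put
\[ K_n:=K(f^{-n}(x_0)),\qquad K_\infty:=\bigcup_{n\geq 0}K_n . \]
We call $x_0$ \emph{postcritical} if it equals $f^n(\gamma_1)$ or
$f^n(\gamma_2)$ for some $n\geq 1$. Otherwise the sets $f^{-n}(x_0)$ form the
levels of a rooted ternary tree $T$, in which $y$ is a child of $f(y)$. We write
$G_n:=\Gal(K_n/K)$ for $0\leq n\leq\infty$, so that $G_\infty$ is a closed
subgroup of $\Aut(T)$.

These \emph{arboreal} Galois groups go back to Odoni \cite{Odoni}; see
\cite{Jones} for a survey. Over a number field one expects an analogue of
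Serre's open image theorem: with a few exceptions, $G_\infty$ should have finite
index in the group attached to a transcendental root point. A necessary
condition is that $(f,x_0)$ be \emph{eventually stable}, meaning that the number
of irreducible factors of $f^n-x_0$ over $K$ is bounded in $n$. This condition
fails when $x_0$ is periodic. Bridy and Tucker \cite{BT} characterized, in terms
of eventual stability and the critical orbits, the cubic polynomials and root
points for which $[\Aut(T):G_\infty]$ is finite. Over number fields their
theorem assumes the $abc$ conjecture and a case of Vojta's conjecture. The
following phenomenon is one of their obstructions to finite index. For quadratic
rational maps it was studied by Pink \cite{Pink} and by Benedetto and Dietrich
\cite{BD}.

\begin{defin}
The critical points of $f$ \emph{collide at the $\ell$-th iterate} if
$f^\ell(\gamma_1)=f^\ell(\gamma_2)$ and
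$f^{\ell-1}(\gamma_1)\neq f^{\ell-1}(\gamma_2)$. Then $\ell\geq 2$, and for
$n\geq\ell$ we write
\[ c_n:=f^n(\gamma_1)=f^n(\gamma_2)\in K. \]
\end{defin}

For such $f$, Benedetto, DeGroot, Ni, Seid, Wei, and Winton \cite{BDN} defined
groups $Q_{\ell,\infty}\subseteq\Qt_{\ell,\infty}$, recalled in
Definition~\ref{def:Q}. They showed that $G_\infty\subseteq\Qt_{\ell,\infty}$,
and that $G_\infty\subseteq Q_{\ell,\infty}$ exactly when $\sqrt{-3}\in K$. We
call $G_\infty$ \emph{maximal} if it equals $Q_{\ell,\infty}$ when
$\sqrt{-3}\in K$, or $\Qt_{\ell,\infty}$ when $\sqrt{-3}\notin K$. Their main
result \cite[Theorem~1.3]{BDN} gives sufficient conditions for maximality. It
requires, for every $n\geq\ell$, a prime that divides $c_n-x_0$ to an odd power
and divides no earlier term of this sequence. Over number fields that hypothesis
is left unverified, even in the explicit case of \cite[Example~7.2]{BDN}. More
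recently, Juul \cite{Juul} determined the group at a transcendental root point
when the critical orbit is infinite, and extended that computation to every
degree $d\geq 3$.

Our first main result is an open image theorem that assumes no conjecture.

\begin{thm}
\label{thm:open}
Let $K$ be a number field, and let $f\in K[z]$ be a cubic polynomial whose
critical points collide at the $\ell$-th iterate and have infinite forward
orbit. Let $x_0\in K$ be a point that is not postcritical. Then $G_\infty$ has
finite index in $\Qt_{\ell,\infty}$ if and only if $(f,x_0)$ is eventually
stable.
\end{thm}

In many cases we can also prove eventual stability. We say that $f$ has
\emph{good reduction} at a discrete valuation $v$ if its coefficients are
$v$-integral and its lead coefficient is a $v$-unit. As in \cite{BDN}, let
$B:=f'((\gamma_1+\gamma_2)/2)\in K^\times$.

\begin{thm}
\label{thm:cases}
With notation and hypotheses as in Theorem~\ref{thm:open}, the index
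$[\Qt_{\ell,\infty}:G_\infty]$ is finite in each of the following cases.
\begin{enumerate}
\item $v(x_0)<0$ for some finite place $v$ at which $f$ has good reduction.
\item $x_0$ is not periodic, and some affine conjugate of $f$ over $\Kbar$ is
congruent to $z^3$ modulo some prime of $\Kbar$.
\item $x_0$ is not periodic, $\ell=2$, and $3/B^3$ is not an algebraic integer.
\end{enumerate}
\end{thm}

For the polynomials in (2) and (3), this settles the finite index question at
every non-postcritical algebraic root point. Such polynomials exist for every
$\ell$ (Example~\ref{ex:all}). For $K=\QQ$ and $\ell=2$, case~(3) covers every
$f$ with $1/B\notin\ZZ$. We have not been able to prove eventual stability for
all $f$ and all non-periodic $x_0$. It is predicted by
\cite[Conjecture~1.2]{JL}, although that conjecture is now known to fail for
certain power maps \cite{TZ}.

Our next result applies to every $f$ in Theorem~\ref{thm:open}. Let $h$ be the
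absolute logarithmic height, and let $H_K:=\exp([K:\QQ]h)$. The number of
$x\in K$ with $H_K(x)\leq X$ is asymptotic to a positive constant times $X^2$.

\begin{thm}
\label{thm:density}
Let $K$ and $f$ be as in Theorem~\ref{thm:open}.
\begin{enumerate}
\item There is an effectively computable $C=C(K,f)$ with the following property.
Suppose that $x_0\in K$, that every $f^n-x_0$ is irreducible over $K$, and that
$G_n$ is maximal for a single $n\geq C(1+h(x_0))$. Then $G_\infty$ is maximal.
\item The group $G_\infty$ is maximal for all but $O(X^{3/2}\log X)$ of the
points $x_0\in K$ with $H_K(x_0)\leq X$.
\end{enumerate}
\end{thm}

Here $G_n$ is called maximal if $\Gal(K_n(\sqrt{-3})/K(\sqrt{-3}))$ is the full
restriction of $Q_{\ell,\infty}$ to the first $n$ levels of $T$. It follows that
for every $\ell\geq 2$, both $Q_{\ell,\infty}$ and $\Qt_{\ell,\infty}$ occur
over number fields. We also prove that $G_\infty=\Qt_{2,\infty}$ for $K=\QQ$,
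$f=33z^3+9z+1$, and $x_0=-31/5$, as predicted in \cite[Example~7.2]{BDN}.

All of these results come from an exact criterion for maximality, in the spirit
of the criteria in \cite{Stoll,BD} for degree~$2$. For $i\geq 1$ and
$I\subseteq\{1,\ldots,\ell-1\}$, define polynomials in $K[z]$ by
\[ E_i(z):=\big(f^i(\gamma_1)-z\big)\big(f^i(\gamma_2)-z\big),
\qquad E_I:=\prod_{i\in I}E_i . \]

\begin{thm}
\label{thm:criterion}
Let $K$ be any field of characteristic other than $2$ and $3$, let $f\in K[z]$
be a cubic polynomial whose critical points collide at the $\ell$-th iterate,
and let $x_0\in K$ be a point that is not postcritical. Choose
$\alpha_0=x_0,\alpha_1,\alpha_2,\ldots$ with $f(\alpha_j)=\alpha_{j-1}$. Then
$G_\infty$ is maximal if and only if the following hold, where $I$ ranges over
all nonempty subsets of $\{1,\ldots,\ell-1\}$.
\begin{enumerate}
\item $f^n-x_0$ is irreducible over $K$ for every $n\geq 1$.
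\item $E_I(x_0)$ is not a square in $K(\sqrt{-3})$.
\item $E_I(\alpha_j)\notin K(\alpha_{j-1})^\times K(\alpha_j)^{\times 2}$ for
every $j\geq 1$.
\end{enumerate}
\end{thm}

Call a discrete valuation $v$ of $K$ \emph{good} if $v(6)=0$, if $f$ has good
reduction at $v$, and if the $2\ell-1$ points
\begin{equation}
\label{eq:points}
f(\gamma_1),\ f(\gamma_2),\ \ldots,\ f^{\ell-1}(\gamma_1),\
f^{\ell-1}(\gamma_2),\ c_\ell
\end{equation}
have distinct reductions at a prime of $\Kbar$ above $v$. This notion does not
involve $x_0$. If the critical orbit is infinite, then the points
\eqref{eq:points} are distinct, so over a number field all but finitely many
places are good.

\begin{thm}
\label{thm:val}
With notation as in Theorem~\ref{thm:criterion}, suppose that every $f^n-x_0$ is
irreducible over $K$, that $G_{\ell-1}$ is maximal, and that for each
$n\geq\ell$ there is a good valuation $v_n$ with $v_n(c_n-x_0)$ positive and
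odd. Then $G_\infty$ is maximal.
\end{thm}

In contrast to \cite[Theorem~1.3]{BDN}, the $v_n$ need not be primitive
divisors, or even distinct. Siegel's theorem on integral points therefore
supplies them for all large $n$. Jones \cite{Jones08} applied Siegel's theorem
to quadratic critical orbits to obtain maximality at infinitely many levels.
Here the collision allows it to reach all but finitely many levels.

The paper is organized as follows. Section~\ref{sec:prelim} fixes notation and
describes the groups of \cite{BDN} by local permutations.
Section~\ref{sec:groups} contains the group theory, and
Section~\ref{sec:crit} deduces Theorems~\ref{thm:criterion} and~\ref{thm:val}
from it. Section~\ref{sec:dioph} contains the Diophantine input. We prove
Theorems~\ref{thm:open} and~\ref{thm:cases} in Section~\ref{sec:open}, and
Theorem~\ref{thm:density} in Section~\ref{sec:density}. Section~\ref{sec:ex}
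gives examples.

\section{Preliminaries}
\label{sec:prelim}

The following notation is used in all later sections.
\begin{tabbing}
\hspace{8mm} \= \hspace{17mm} \= \kill
\> $f$: \> a cubic in $K[z]$ whose critical points collide at the $\ell$-th iterate \\
\> $A_n$: \> the lead coefficient of $f^n$, which is a power of $A:=A_1$ \\
\> $x_0$: \> a point of $K$ that is not postcritical, and the root of $T$ \\
\> $T_n$: \> the tree $T$ up to level $n$ \\
\> $T(y)$: \> the subtree consisting of the node $y$ and all nodes above it \\
\> $V_n(y)$: \> the set of nodes $n$ levels above $y$, with $V_n:=V_n(x_0)$ \\
\> $[g,g']$: \> the commutator $gg'g^{-1}g'^{-1}$
\end{tabbing}
Discrete valuations are normalized to have value group $\ZZ$. We use the same
symbol for a node and for the corresponding element of $\Kbar$, so that
\begin{equation}
\label{eq:norm}
f^n(u)-y=A_n\prod_{z\in V_n(y)}(u-z).
\end{equation}

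A \emph{labeling} of $T$ orders the children of each node $z$ as $z0,z1,z2$, and
hence identifies each $T(y)$ with $T$. The \emph{local permutation}
$\sigma_z\in S_3$ of $\sigma\in\Aut(T)$ at $z$ is defined by
$\sigma(zs)=\sigma(z)\sigma_z(s)$. The local permutations determine $\sigma$,
and they may be prescribed arbitrarily. For $i\geq 1$, let
$\eps_i(\sigma,y)\in\FF_2$ be the sum of the parities of $\sigma_z$ over
$z\in V_{i-1}(y)$. Since $(\sigma\tau)_z=\sigma_{\tau(z)}\tau_z$, we have
\[ \eps_i(\sigma\tau,y)=\eps_i(\sigma,\tau(y))+\eps_i(\tau,y). \]
Thus $\eps_i(\cdot,y)$ is a homomorphism on the stabilizer of $y$, and
$\eps_i(g\sigma g^{-1},g(y))=\eps_i(\sigma,y)$ whenever $\sigma$ fixes $y$. In
the notation of \cite{BDN} we have $(-1)^{\eps_i}=\sgn_i\sgn_{i-1}$, so the
following agrees with \cite[Definition~2.1]{BDN}.

\begin{defin}
\label{def:Q}
The group $\Qt=\Qt_{\ell,\infty}$ consists of those $\sigma\in\Aut(T)$ for which
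$\eps_\ell(\sigma,y)$ does not depend on $y$. The group $Q=Q_{\ell,\infty}$ is
the subgroup of index $2$ on which this common value is $0$. We write $Q_n$ for
the image of $Q$ in $\Aut(T_n)$.
\end{defin}

Call the sets $V_{\ell-1}(y)$ \emph{blocks}. They partition the nodes of level
at least $\ell-1$, and $\sigma\in Q$ if and only if each block carries an even
number of odd local permutations.

We say $\sigma$ is \emph{supported on} $T(y)$ if $\sigma_z=1$ for all
$z\notin T(y)$. Let $Q(s)$ be the subgroup of $Q$ fixing every node of $V_s$.
Let $Q(y,s)$ be the subgroup of elements of $Q$ that are supported on $T(y)$ and
fix every node of $V_s(y)$. Each block of level at least $n+\ell-1$ lies above a
single node of $V_n$, and so
\begin{equation}
\label{eq:split}
Q(n+\ell-1)=\prod_{y\in V_n}Q(y,\ell-1).
\end{equation}

Call $\sigma$ \emph{cyclic} if all of its local permutations are even. The
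cyclic automorphisms form a pro-$3$ subgroup of $Q$, and those supported on
$T(y)$ act transitively on each $V_n(y)$. Let $\rho_z$ and $\theta_z$ be the
automorphisms with local permutation $(0\,1\,2)$ and $(0\,1)$, respectively, at
$z$, and trivial local permutations elsewhere.

The second part of the next lemma is the embedding result
\cite[Theorem~1.2]{BDN}. We include a short proof.

\begin{lemma}
\label{lem:label}
\begin{enumerate}
\item For each node $y$ and each $i\geq 1$, the field $K(f^{-i}(y))$ contains
$\sqrt{-3E_i(y)}\neq 0$. Any $\sigma\in G_\infty$ fixing $y$ multiplies this
element by $(-1)^{\eps_i(\sigma,y)}$.
\item We have $\sqrt{-3}\in K_\ell$, and there is a labeling for which
$\sigma(\sqrt{-3})=(-1)^{\eps_\ell(\sigma,y)}\sqrt{-3}$ for all
$\sigma\in G_\infty$ and all nodes $y$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\delta_z:=(z0-z1)(z0-z2)(z1-z2)\neq 0$. The formula for the discriminant of
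a cubic gives $\delta_z^2=-27A^{-2}E_1(z)$. Let $\delta_i(y)$ be the product of
the $\delta_z$ for $z\in V_{i-1}(y)$. Then
\[ \sigma(\delta_i(y))=(-1)^{\eps_i(\sigma,y)}\delta_i(\sigma(y)), \]
and by \eqref{eq:norm} we have $\delta_i(y)^2=-3\kappa_i^2E_i(y)$ for some
$\kappa_i\in K^\times$ independent of $y$. This proves (1).

For $i=\ell$ we obtain $\delta_\ell(y)=\pm\sqrt{-3}\,\kappa_\ell(c_\ell-y)$.
Exchanging two children of one node in the block $V_{\ell-1}(y)$ reverses the
sign. Since the blocks are disjoint, we can make every sign $+$, and (2)
follows.
\end{proof}

We fix such a labeling from now on. Then $G_\infty\subseteq\Qt$ and
$G_\infty\cap Q=\Gal(K_\infty/K(\sqrt{-3}))$. Hence $G_\infty$ is maximal if and
only if $G_n$ is maximal for every finite $n$.

\section{Subgroups of $Q_{\ell,\infty}$}
\label{sec:groups}

\subsection{Commutators}

\begin{lemma}
\label{lem:comm}
\begin{enumerate}
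\item Let $D_r\subseteq\Aut(T_r)$ be the common kernel of
$\eps_1(\cdot,x_0),\ldots,\eps_r(\cdot,x_0)$. Then $D_r$ is generated by
elements of $3$-power order.
\item For each node $y$, the closure of the commutator subgroup of $Q(y,0)$
contains $Q(y,\ell-1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $z\neq z'$ be nodes of the same level, with nearest common ancestor $w$.
Choose $z''$ of that level in the subtree of the third child of $w$. There is a
cyclic $g$, supported on $T(w)$ and with trivial local permutations from the
level of $z$ upward, such that $g(z)=z''$ and $g(z'')=z'$. Then
\begin{equation}
\label{eq:comm}
\theta_z\theta_{z'}=[g,\theta_z\theta_{z''}]
\quad\text{and}\quad
\rho_z^{-1}=[\rho_z,\theta_z\theta_{z'}].
\end{equation}

By clearing local permutations one level at a time, we see that $D_r$ is
generated by elements of the forms $\rho_z$ and $\theta_z\theta_{z'}$. By
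\eqref{eq:comm}, the latter is the product of $g$ and a conjugate of $g^{-1}$.
This proves (1).

In the same way, $Q(y,\ell-1)$ is topologically generated by the $\rho_z$ and
$\theta_z\theta_{z'}$ for which $z,z'$ lie in a common block $V_{\ell-1}(x)$ with
$x\in T(y)$. In that case $w\in T(x)$, and $z''$ lies in the same block. So all
the elements appearing in \eqref{eq:comm} belong to $Q(y,0)$, which proves (2).
\end{proof}

\subsection{Adding one level}

Fix a path $\alpha_0,\alpha_1,\ldots$ starting at the root, and for $j\geq 1$
fix a sibling $\alpha_j'$ of $\alpha_j$. Let $n\geq 1$. Put $\Gamma_0:=Q_n$, and
for $1\leq j<n$ let $\Gamma_j\subseteq Q_n$ be the subgroup fixing $\alpha_j$
and $\alpha'_j$. For $1\leq i\leq n-j$, define homomorphisms
$\psi_{j,i}:\Gamma_j\to\FF_2$ by
\[ \psi_{0,i}:=\eps_i(\cdot,\alpha_0),\qquad
\psi_{j,i}:=\eps_i(\cdot,\alpha_j)+\eps_i(\cdot,\alpha'_j)\quad(j\geq 1). \]

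\begin{thm}
\label{thm:level}
Let $G\subseteq Q_n$ be a subgroup that maps onto $Q_{n-1}$. Then $G=Q_n$ if and
only if both of the following hold.
\begin{itemize}
\item $G$ acts transitively on $V_n$.
\item For $1\leq i\leq\min\{n,\ell-1\}$ and $j=n-i$, the restriction of
$\psi_{j,i}$ to $G\cap\Gamma_j$ is not in the span of the restrictions of
$\psi_{j,1},\ldots,\psi_{j,i-1}$.
\end{itemize}
\end{thm}

The commutator with a $3$-cycle in Step~1 below is adapted from
\cite[Theorem~4.3]{BDN}. Related arguments appear in \cite{BFHJY,Juul}.

\begin{proof}
The group $Q_n$ is transitive on $V_n$. It also contains an element on which
$\psi_{j,i}$ is nonzero and $\psi_{j,1},\ldots,\psi_{j,i-1}$ vanish. If $j=0$,
take $\theta_z$ with $z\in V_{n-1}$. If $j\geq 1$, take $\theta_z\theta_{z''}$
with $z\in V_{i-1}(\alpha_j)$ and $z''\in V_{i-1}(\alpha''_j)$, where
$\alpha_j''$ is the third sibling. Thus the conditions are necessary.

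Now assume them, and let $N$ be the kernel of $G\to Q_{n-1}$.

\medskip

\textbf{Step 1}. We claim that $\psi_{j,i}(N)\neq 0$ for each pair $i,j$ in the
statement. Suppose not. If $j=0$, then $\psi_{0,n}|_G$ descends to a
homomorphism on $Q_{n-1}=\Aut(T_{n-1})$. It vanishes on $D_{n-1}$ by
Lemma~\ref{lem:comm}(1), so it is in the span of
$\psi_{0,1},\ldots,\psi_{0,n-1}$, a contradiction.

Let $j\geq 1$, and put $y:=\alpha_{j-1}$ and
$W:=\FF_2^3/\langle(1,1,1)\rangle$. The stabilizer of $y$ acts on $W$ through
its action on the children of $y$, and thus through all of
$S_3\cong\mathrm{GL}(W)$. For $k\leq i$, the homomorphism
\[ \Psi_k:\Gamma_j\to W,\qquad
\sigma\mapsto\big(\eps_k(\sigma,y0),\eps_k(\sigma,y1),\eps_k(\sigma,y2)\big) \]
is equivariant for conjugation by this stabilizer. Moreover
$\psi_{j,k}=\lambda\circ\Psi_k$ for a nonzero linear form $\lambda$ independent
of $k$. The subspace $\Psi_i(N)$ is $S_3$-invariant and is killed by $\lambda$,
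so it is zero. Hence $\Psi_i|_{G\cap\Gamma_j}$ descends to an equivariant
homomorphism $\Psi:\overline{\Gamma}\to W$, where
$\overline{\Gamma}\subseteq Q_{n-1}$ is the subgroup fixing the children of $y$.
The maps $\Psi_k$ with $k<i$ are also defined on $\overline{\Gamma}$.

Let $\sigma\in\overline{\Gamma}$ satisfy $\Psi_k(\sigma)=0$ for all $k<i$, and
put $\mu:=[\rho_y,\sigma]$. Then $\mu$ is supported on $T(y)$ and fixes each
child $\beta$ of $y$. For $k<i$ we have
\[ \eps_k(\mu,\beta)=\eps_k(\sigma,\rho_y^{-1}(\beta))+\eps_k(\sigma,\beta)=0. \]
The tree $T_{n-1}$ extends $i-1$ levels above $\beta$, so $\mu$ lies in the
product of the three copies of $D_{i-1}$ above the children of $y$. These copies
are contained in $\overline{\Gamma}$ because $i\leq\ell-1$, and $\Psi$ kills
them by Lemma~\ref{lem:comm}(1). Therefore
$(\rho_y-1)\Psi(\sigma)=\Psi(\mu)=0$. Since $\rho_y-1$ is invertible on $W$, we
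get $\Psi(\sigma)=0$.

It follows that $\Psi=L\circ(\Psi_1,\ldots,\Psi_{i-1})$, where $L$ is an
$S_3$-equivariant map from a submodule of $W^{i-1}$ to $W$. The module $W$ is
simple with endomorphism ring $\FF_2$. So $L$ extends to $W^{i-1}$, and $\Psi$
is an $\FF_2$-linear combination of $\Psi_1,\ldots,\Psi_{i-1}$. Applying
$\lambda$ contradicts the hypothesis, and the claim is proven.

\medskip

\textbf{Step 2}. To each element of $\ker(Q_n\to Q_{n-1})$, attach its
\emph{parity vector}, the function $V_{n-1}\to\FF_2$ recording the parities of
its local permutations. We claim that $N$ realizes every parity vector that this
kernel does.

Let $U_0$ be the space of constant functions on $V_{n-1}$. For $1\leq j\leq n-1$
and $y\in V_{j-1}$, let $U(y)$ be the plane of functions that vanish outside
$T(y)$ and are constant on each $T(ys)$, with the three constants summing to
zero. Put $U_j:=\bigoplus_{y\in V_{j-1}}U(y)$. Since $3$ is odd, the space of all
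functions is $U_0\oplus\cdots\oplus U_{n-1}$, and the parity vectors of the
kernel form the subspace
\[ M:=\bigoplus_{\max\{0,n-\ell+1\}\leq j\leq n-1}U_j . \]

Each $U_j$ is a simple $Q_{n-1}$-module. Indeed, $\rho_y$ acts irreducibly on
$U(y)$, the operator $\rho_y-1$ kills the other planes in $U_j$, and $Q_{n-1}$
permutes these planes transitively. The $U_j$ have distinct dimensions, so the
submodule of parity vectors of $N$ is the sum of some of them. An element of $N$
on which $\psi_{j,n-j}$ is nonzero has a nonzero component in $U_j$. By Step~1,
that submodule is therefore all of $M$.

\medskip

\textbf{Step 3}. It remains to show that $\rho_z\in N$ for all $z\in V_{n-1}$.
The image of $N$ in the symmetric group on the children of $z$ contains a
transposition, by Step~2. It is normalized by a transitive group, since $G$ is
transitive on $V_n$. Hence it is $S_3$, and we are done if $n=1$.

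For $n\geq 2$, choose $a\in N$ for which $a_z$ is a $3$-cycle. Let $z',z''$ be
the siblings of $z$. By Step~2 there are $b,b'\in N$ that are odd exactly on
$\{z,z'\}$ and on $\{z,z''\}$, respectively. Then
$[[a^2,b],b']=\rho_z^{\pm 1}$.
\end{proof}

\subsection{Subgroups with open normalizer}

For a closed subgroup $N\subseteq\Aut(T)$, let $N^{(i)}$ be the closed subgroup
generated by the $6^i$-th powers of elements of $N$. It fixes every node of
$V_i$, because the exponent of $\Aut(T_i)$ divides $6^i$. Part~(1) below uses
the standard double commutator argument for branch groups; see \cite{Gri}.

\begin{lemma}
\label{lem:normal}
Let $N\subseteq Q$ be a closed subgroup normalized by $Q(s)$.
\begin{enumerate}
\item If $N$ moves a node $y$ of level at least $s$, then
$Q(y,\ell-1)\subseteq N$.
\item If $N$ is normal in $Q$ and nontrivial, then $N\supseteq Q(s')$ for some
$s'$.
\item There is an integer $k\geq 0$ such that $N\cap Q(i+k)\subseteq N^{(i)}$
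for all $i\geq 0$.
\end{enumerate}
\end{lemma}

\begin{proof}
\textbf{Statement (1)}: Let $g\in N$ move $y$, and let
$a,b\in Q(y,0)\subseteq Q(s)$. Then $[a,g]=a\cdot ga^{-1}g^{-1}$ lies in $N$.
Its second factor is supported on $T(g(y))$ and so commutes with $a$ and $b$.
Thus $[a,b]=[[a,g],b]\in N$, and Lemma~\ref{lem:comm}(2) applies.

\textbf{Statement (2)}: The group $N$ moves some node, and hence every node of
the same level. Apply (1) and \eqref{eq:split}.

\textbf{Statement (3)}: For $\beta\in V_s$, the group $Q(s)$ is transitive on
each level of $T(\beta)$. So $N$ either fixes $T(\beta)$ pointwise or moves all
of its nodes of large level. Hence there are $t\geq s$ and $Y\subseteq V_t$ such
that $N$ moves each node of $Y$ and fixes $T(y)$ pointwise for each
$y\in V_t\smallsetminus Y$.

Let $y\in Y$ and $u\in V_{\ell-1}(y)$. Addition of $1$ in base $3$ defines a
cyclic automorphism $g_u$, supported on $T(u)$, that acts as a single cycle on
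each $V_r(u)$. By (1) we have $g_u\in N$. Its $6^i$-th power moves every node of
$V_{i+1}(u)$. Since $N^{(i)}$ is also normalized by $Q(s)$, part (1) gives
$Q(w,\ell-1)\subseteq N^{(i)}$ for all $w\in V_{i+\ell}(y)$ and all $y\in Y$. By
\eqref{eq:split}, the product of these groups contains
$N\cap Q(t+i+2\ell-1)$. Take $k:=t+2\ell-1$.
\end{proof}

\section{Proving Theorems~\ref{thm:criterion} and~\ref{thm:val}}
\label{sec:crit}

Fix a path $\alpha_0=x_0,\alpha_1,\ldots$ in $T$. Let $\Lambda_0$ be the
subgroup of $K^\times$ generated by $-3$ and the squares, and for $j\geq 1$ let
$\Lambda_j:=K(\alpha_{j-1})^\times K(\alpha_j)^{\times 2}$. The letter $I$ always
denotes a nonempty subset of $\{1,\ldots,\ell-1\}$.

\subsection{Square classes}

\begin{prop}
\label{prop:level}
Let $n\geq 1$, and suppose that $G_{n-1}$ is maximal. Then $G_n$ is maximal if
and only if $f^n-x_0$ is irreducible over $K$ and
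$E_I(\alpha_j)\notin\Lambda_j$ whenever $j\geq 0$ and $j+\max I=n$.
\end{prop}

\begin{proof}
For $1\leq j\leq n-1$, the extension $K(\alpha_j)/K(\alpha_{j-1})$ has degree
$3$. Writing $\Nm$ for its norm, we have $x\in\Lambda_j$ if and only if $x\Nm(x)$
is a square in $K(\alpha_j)$. If $x\Nm(x)$ is a square in
$K(\alpha_j,\sqrt{-3})$, then it is a square or $-3$ times a square in
$K(\alpha_j)$, and so again $x\in\Lambda_j$. Hence the conditions on square
classes are unchanged when we adjoin $\sqrt{-3}$ to $K$. The same is true of
irreducibility, as the degree $3^n$ is odd. So we may assume $\sqrt{-3}\in K$.

We apply Theorem~\ref{thm:level} to $G_n$. Transitivity on $V_n$ means that
$f^n-x_0$ is irreducible. By Lemma~\ref{lem:label}(1), the sum
$\sum_{i\in I}\psi_{0,i}$ vanishes on $G_n$ if and only if $E_I(x_0)$ is a
square in $K$.

For $j\geq 1$, let $x,x',x''$ be the values of $E_I$ at $\alpha_j$, at
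$\alpha_j'$, and at their third sibling. The fixed field of $G_n\cap\Gamma_j$ is
the splitting field $L$ of $f-\alpha_{j-1}$ over $K(\alpha_{j-1})$, which has
Galois group $S_3$. Thus $L=K(\alpha_j,\sqrt{\Delta})$ with
$\Delta\in K(\alpha_{j-1})^\times$. By Lemma~\ref{lem:label}(1), the sum
$\sum_{i\in I}\psi_{j,i}$ vanishes on $G_n\cap\Gamma_j$ if and only if $xx'$ is
a square in $L$. This certainly holds if $x\in\Lambda_j$. Conversely, if it
holds, then the conjugate $x'x''=\Nm(x)/x\in K(\alpha_j)$ is a square in $L$. It
is then a square or $\Delta$ times a square in $K(\alpha_j)$, and so
$x\in\Lambda_j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
Apply Proposition~\ref{prop:level} for $n=1,2,3,\ldots$ in turn.
\end{proof}

\subsection{Valuations}

If $L'/L$ is finite and separable and $w$ is a discrete valuation of $L$, then
$w(\Nm_{L'/L}(x))=\sum_{w'|w}f_{w'}\,w'(x)$, where the $f_{w'}$ are the residue
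degrees. So if the norm of $x$ has odd valuation at $w$, then $x$ has odd
valuation at some $w'|w$. This observation is also used in
\cite[Lemma~6.1]{BDN}.

\begin{lemma}
\label{lem:val}
Let $n\geq\ell$. Suppose that $f^{n-1}-x_0$ is irreducible over $K$, and that
$v$ is a good valuation with $v(c_n-x_0)$ positive and odd. Then
\begin{enumerate}
\item $E_I(\alpha_{n-i})\notin\Lambda_{n-i}$ whenever $i\in I$, and
\item $v$ ramifies in $K_n$.
\end{enumerate}
\end{lemma}

\begin{proof}
The critical points and all nodes of $T$ are integral at $v$, and
$(\gamma_1-\gamma_2)^2$ is a $v$-unit. So $K(\gamma_1)/K$ has degree at most $2$
and is unramified at $v$. The hypotheses pass from $K$ up to $K(\gamma_1)$, and
the conclusions pass down. We may therefore assume $\gamma_1,\gamma_2\in K$.

Put $\alpha:=\alpha_{n-i}$, $y:=f(\alpha)$, $b:=f^i(\gamma_1)$, and $p:=f(b)$. By
\eqref{eq:norm}, the norm of $p-y$ from $K(y)$ to $K$ is a $v$-unit times
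$c_n-x_0$. Hence $w(p-y)$ is odd, and thus positive, for some valuation $w|v$ of
$K(y)$. The norm of $b-\alpha$ from $K(\alpha)$ to $K(y)$ is $(p-y)/A$, so
$w_1(b-\alpha)$ is odd and positive for some valuation $w_1|w$ of $K(\alpha)$.
The points \eqref{eq:points} have distinct reductions, so all other linear
factors of $E_I(\alpha)$ are $w_1$-units. Therefore
\begin{equation}
\label{eq:odd}
w_1(E_I(\alpha))\text{ is odd.}
\end{equation}
Statement (2) follows by taking $I=\{1\}$, because
$\sqrt{-3E_1(\alpha_{n-1})}\in K_n$.

Since $y\equiv p$ at $w$, and $p$ is congruent to neither critical value, the
discriminant of $f-y$ is a $w$-unit. Hence $w$ is unramified in $K(\alpha)$, and
the reduction of $f-y$ has three distinct roots. Again because the points
\eqref{eq:points} have distinct reductions, the only roots of $E_I$ that can
reduce to one of these three are $b$ and, if $i=\ell-1$, the point
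$f^{\ell-1}(\gamma_2)$. So one of the three is not a root of the reduction of
$E_I$. It yields a valuation $w_2|w$ of $K(\alpha)$ with $w_2(E_I(\alpha))=0$.

As $w_1$ and $w_2$ are unramified over $w$, their values on any element of
$\Lambda_{n-i}$ have the same parity. Together with \eqref{eq:odd}, this proves
(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:val}]
By Lemma~\ref{lem:val}(1) and Proposition~\ref{prop:level}, maximality of
$G_{n-1}$ implies that of $G_n$ for each $n\geq\ell$.
\end{proof}

\begin{remark}
For $f$ in the normal form $Az^3+Bz+1$, the hypotheses of
\cite[Theorem~1.3]{BDN} imply those of Theorem~\ref{thm:val}. The places
$u,v_1,\ldots,v_{\ell-1}$ there give irreducibility and the maximality of
$G_{\ell-1}$; see \cite[Lemma~6.2]{BDN}. For $n\geq\ell$, the place $v_n$ there
is good. Indeed, it is assumed to separate $f^i(\gamma_1)$ from $f^i(\gamma_2)$
for $i<\ell$. A congruence $f^i(\gamma_a)\equiv f^{i'}(\gamma_b)$ with
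$1\leq i<i'\leq\ell$ would give $f^{n-i'+i}(\gamma_a)\equiv x_0$, which
primitivity forbids.
\end{remark}

\section{Odd prime divisors in the critical orbit}
\label{sec:dioph}

In this section, $K$ is a number field of degree $d$, and the critical orbit of
$f$ is infinite. Fix integral ideals representing the ideal classes of $K$. Let
$S$ be a finite set of places containing the archimedean places, the places that
are not good, and the prime factors of these ideals. Then the ring $\calO_S$ of
$S$-integers is a principal ideal domain containing every $c_n$. Let
$\mathcal{E}$ be a set of representatives for the finite group
$\calO_S^\times/\calO_S^{\times 2}$.

There is a constant $C_0$ such that each $x\in K$ can be written as
\begin{equation}
\label{eq:ab}
x=a/b,\qquad a,b\in\calO_K\text{ coprime in }\calO_S,\qquad
|\iota(a)|,|\iota(b)|\leq C_0H_K(x)^{1/d}
\end{equation}
for all complex embeddings $\iota$. To see this, scale $a$ and $b$ so that they
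generate one of the chosen ideals, and then balance the embeddings using
Dirichlet's unit theorem.

Call $n\geq\ell$ \emph{exceptional} for $x$ if there is no $v\notin S$ with
$v(c_n-x)$ positive and odd. For $v\notin S$, the valuation $v(bc_n-a)$ is $0$
if $v(b)>0$, and is $v(c_n-x)\geq 0$ otherwise. So if $n$ is exceptional for
$x$, then
\begin{equation}
\label{eq:square}
bc_n-a=ey^2\quad\text{for some } e\in\mathcal{E}\text{ and }y\in\calO_S.
\end{equation}

We use the following effective form of Siegel's theorem, due to B\'erczes,
Evertse, and Gy\H{o}ry \cite[Theorem~2.2]{BEG}. Let $g\in\calO_S[z]$ be a cubic
without multiple roots, and let $e\in\calO_S$ be nonzero. Let $h_0$ be the
logarithmic height of the projective point whose coordinates are $1$, $e$, and
the coefficients of $g$. Then every solution $z,y\in\calO_S$ of $g(z)=ey^2$
satisfies $h(z)\leq C_1\exp(C_2h_0)$, where $C_1$ and $C_2$ are effectively
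computable from $K$ and $S$.

\begin{lemma}
\label{lem:siegel}
There is an effectively computable $C=C(K,f,S)>\ell$ such that, if $x\in K$ is
not postcritical, then no $n\geq C(1+h(x))$ is exceptional for $x$.
\end{lemma}

\begin{proof}
Let $n>\ell$ be exceptional for $x$. By \eqref{eq:square}, the pair
$(c_{n-1},y)$ solves $bf(z)-a=ey^2$. The cubic on the left has no multiple
roots, and $h_0=O(1+h(x))$ by \eqref{eq:ab}. Thus
$h(c_{n-1})\leq\exp(O(1+h(x)))$. On the other hand,
$h(c_{n-1})=3^{n-1-\ell}\,\hat{h}_f(c_\ell)+O(1)$, and the canonical height
$\hat{h}_f(c_\ell)$ is positive because $c_\ell$ is not preperiodic
\cite[\S3.4]{Sil}. Hence $n=O(1+h(x))$, and all the constants are effective.
\end{proof}

\section{Proving Theorems~\ref{thm:open} and~\ref{thm:cases}}
\label{sec:open}

Call a node $\alpha$ \emph{stable} if $f^n-\alpha$ is irreducible over
$K(\alpha)$ for all $n$. The children of a stable node are stable. The
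irreducible factors of $f^n-x_0$ correspond to the Galois orbits on $V_n$, so
$(f,x_0)$ is eventually stable if and only if all the nodes of some level are
stable. Eventual stability is unaffected by finite extensions of $K$ and by
changes of coordinate \cite[Proposition~2.1]{JL}.

\subsection{Finite index}

We first show that the Galois group is maximal above each node of sufficiently
high level. We then use inertia groups to show that the actions above different
nodes are independent, up to finite index.

\begin{proof}[Proof of Theorem~\ref{thm:open}]
Since $\Qt$ is transitive on each $V_n$, the number of $G_\infty$-orbits on
$V_n$ is at most $[\Qt:G_\infty]$. So finite index implies eventual stability.

Conversely, suppose $(f,x_0)$ is eventually stable. Then $x_0$ is not periodic,
since otherwise $T$ would contain an infinite path of $K$-rational nodes, none
of them stable. We may assume $\sqrt{-3}\in K$, so that
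$G:=G_\infty\subseteq Q$.

\medskip

\textbf{Step 1}. We claim that there is a level $m$ such that, for every
$\alpha\in V_m$, the stabilizer of $\alpha$ in $G$ acts on $T(\alpha)$ as the
full group $Q$.

Choose $m_0$ so that every $\beta\in V_{m_0}$ is stable. Apply
Lemmas~\ref{lem:siegel} and~\ref{lem:val}(1) to each of the finitely many root
points $\beta\in V_{m_0}$, over the field $K(\beta)$. We obtain $m>m_0$ such
that
\[ E_I(\alpha)\notin K(f(\alpha))^\times K(\alpha)^{\times 2} \]
for every $I$ and every node $\alpha$ of level at least $m$. In particular,
$E_I(\alpha)$ is not a square in $K(\alpha)$. Thus each $\alpha\in V_m$
satisfies all three conditions of Theorem~\ref{thm:criterion} over $K(\alpha)$,
which proves the claim.

\medskip

\textbf{Step 2}. For $\alpha\in V_m$, let $R_\alpha$ be the group of elements of
$G$ supported on $T(\alpha)$. By Step~1, restriction to $T(\alpha)$ identifies
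$R_\alpha$ with a closed normal subgroup of $Q$. Let
\[ \Omega:=\{\alpha\in V_m : R_\alpha=1\}. \]
By Lemma~\ref{lem:normal}(2), there is $s\geq\ell$ such that
$R_\alpha\supseteq Q(s)$ for all $\alpha\in V_m\smallsetminus\Omega$. If
$\Omega$ is empty, then $G\supseteq Q(m+s)$, and the theorem follows. So assume
that $\Omega$ is nonempty.

For distinct $\alpha,\alpha'\in\Omega$, let $R_{\alpha,\alpha'}$ be the group of
elements of $G$ whose local permutations are trivial outside
$T(\alpha)\cup T(\alpha')$. Since $R_\alpha=1$, restriction to $T(\alpha')$ is
an isomorphism of profinite groups from $R_{\alpha,\alpha'}$ onto a closed
subgroup $N\subseteq Q$. The joint stabilizer of $\alpha$ and $\alpha'$ in $G$
normalizes $R_{\alpha,\alpha'}$, and by Step~1 it acts on $T(\alpha')$ as an
open subgroup of $Q$. So Lemma~\ref{lem:normal}(3) applies to $N$. The subgroup
$N^{(i)}$ corresponds to $R_{\alpha,\alpha'}^{(i)}$, which fixes $V_i(\alpha)$
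pointwise. Since there are only finitely many pairs, there is a single
$k\geq 0$ such that for all distinct $\alpha,\alpha'\in\Omega$ and all
$i\geq 0$,
\begin{equation}
\label{eq:lipschitz}
\text{an element of $R_{\alpha,\alpha'}$ that is trivial on $V_{i+k}(\alpha')$
is trivial on $V_i(\alpha)$.}
\end{equation}

\medskip

\textbf{Step 3}. Let $\Sigma$ be the set of finite places $v$ of $K$ for which
at least one of the following holds:
\begin{itemize}
\item $v$ is not good, or $v(x_0)<0$;
\item $v$ ramifies in $K_{m+s}$, or divides the discriminant of $f^m-x_0$;
\item $v(f^r(x_0)-x_0)>0$ for some $1\leq r\leq m+k$.
\end{itemize}
This set is finite because $x_0$ is not periodic. Let $\fP$ be a prime of
$\Kbar$ above a finite place outside $\Sigma$, and let $\tau\in G$ lie in the
inertia group at $\fP$. Then $\tau$ is trivial on $V_{m+s}$. Let $J$ be the set
of $\alpha\in V_m$ for which $\tau$ acts nontrivially on $T(\alpha)$. For
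$\alpha\in J$, let $d_\alpha>s$ be the least integer such that $\tau$ moves a
node of $V_{d_\alpha}(\alpha)$. We claim that
\begin{equation}
\label{eq:gap}
|J|\leq 2,\quad\text{and}\quad |d_\alpha-d_{\alpha'}|>k
\text{ for distinct }\alpha,\alpha'\in J.
\end{equation}

Let $\alpha\in J$. Then $\tau$ permutes the children of some
$z\in V_{d_\alpha-1}(\alpha)$ nontrivially. Two of these children are therefore
congruent modulo $\fP$, so $z$ is congruent to a critical value. Applying
$f^{d_\alpha-1}$, and then $f^m$, gives
\[ \alpha\equiv c_{d_\alpha}\quad\text{and}\quad
x_0\equiv c_{d_\alpha+m}\pmod{\fP}. \]
The nodes of $V_m$ are pairwise incongruent, so the $d_\alpha$ are distinct.

Suppose $\alpha,\alpha'\in J$ and $r:=d_{\alpha'}-d_\alpha>0$. Then
$f^r(x_0)\equiv x_0$, so $r>m+k$. Moreover
$\alpha'\equiv c_{d_\alpha+r}\equiv f^{r-m}(x_0)$, so $\alpha'$ is periodic
modulo $\fP$. Since $f^m$ is injective on periodic points, at most one node of
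$V_m$ is periodic modulo $\fP$. Hence $J$ has at most one element besides the
one with the smallest $d_\alpha$. This proves \eqref{eq:gap}.

\medskip

\textbf{Step 4}. Choose $\alpha\in\Omega$. Apply Lemma~\ref{lem:siegel} to the
stable root point $\alpha$ over $K(\alpha)$, with $S$ containing all places
above $\Sigma$. By Lemma~\ref{lem:val}(2), some finite place of $K(\alpha)$ not
above $\Sigma$ ramifies in some $K(f^{-n}(\alpha))$. So there are $\fP$ and
$\tau$ as in Step~3 with $\alpha\in J$.

If $J=\{\alpha\}$, then $\tau$ is a nontrivial element of $R_\alpha$, which is
impossible. So $J=\{\alpha,\alpha'\}$ with $\alpha'\neq\alpha$. If
$\alpha'\notin\Omega$, then $R_{\alpha'}\supseteq Q(s)$ contains an element
$\sigma$ that agrees with $\tau$ on $T(\alpha')$. Then $\tau\sigma^{-1}$ is a
nontrivial element of $R_\alpha$, which is again impossible.

Thus $\alpha,\alpha'\in\Omega$ and $\tau\in R_{\alpha,\alpha'}$. By
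\eqref{eq:gap}, after exchanging $\alpha$ and $\alpha'$ if necessary, we have
$d_{\alpha'}>d_\alpha+k$. Now \eqref{eq:lipschitz} with $i=d_\alpha$ says that
$\tau$ is trivial on $V_{d_\alpha}(\alpha)$, contrary to the definition of
$d_\alpha$. Hence $\Omega$ is empty.
\end{proof}

\subsection{Eventual stability}

\begin{proof}[Proof of Theorem~\ref{thm:cases}]
By Theorem~\ref{thm:open}, it suffices to prove eventual stability in each case.

\medskip

\textbf{Case (1)}. Every root of $f^n-x_0$ has valuation $v(x_0)/3^n$ under any
extension of $v$ to $\Kbar$. So each irreducible factor has degree at least
$3^n/|v(x_0)|$. For later use, we note that $f^n-x_0$ is irreducible if
$3\nmid v(x_0)$.

\medskip

\textbf{Case (2)}. After extending $K$ and changing coordinates, we have
$f\equiv z^3$ at a finite place $v$, with residue field $\FF_q$. By Case~(1) we
may assume $v(x_0)\geq 0$.

Suppose first that $3\mid q$ or $v(x_0)>0$. This situation is covered by
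\cite[Theorems~1.3 and~1.7]{JL}, and the argument is short. For some $r\geq 1$,
the polynomial $g(z):=f^r(z+x_0)-x_0$ is congruent to $z^{3^r}$, and
$g(0)\neq 0$ because $x_0$ is not periodic. Since $v(g(u)-g(0))>v(u)$ whenever
$0<v(u)<\infty$, we have $v(g^n(0))=v(g(0))$ for all $n\geq 1$. All roots of
$g^n$ have positive valuation, so $g^n$ has at most $v(g(0))$ irreducible
factors.

Now suppose $3\nmid q$ and $v(x_0)=0$. Call an infinite path
$\alpha_0=x_0,\alpha_1,\ldots$ \emph{large} if $3^{-n}[K(\alpha_n):K]$ is
bounded away from $0$. Fix a prime of $\Kbar$ above $v$. Reduction maps the
children of a node $y$ bijectively to the cube roots of
$\bar{y}\in\overline{\FF}_q^\times$, and at most one of these cube roots has
order prime to $3$. So there is at most one path on which every $\bar\alpha_n$
has order prime to $3$. On any other path, there is $n_0$ such that
$3^{n-n_0}$ divides the order of $\bar\alpha_n$ for all $n\geq n_0$. Then
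$[K(\alpha_n):K]\geq[\FF_q(\bar\alpha_n):\FF_q]$ is at least the order of $q$
modulo $3^{n-n_0}$, which is at least a positive constant times $3^n$. Such a
path is large.

Thus at most one path is not large. If there is one, then it is fixed by
$G_\infty$, and so all of its nodes lie in $K$. They have bounded height, so two
of them are equal by Northcott's theorem, and $x_0$ is periodic. (Compare the
remark after \cite[Proposition~2.2]{JL}.) Hence every path is large.

On a large path we have $[K(\alpha_{n+1}):K(\alpha_n)]=3$ for all large $n$, so
the path contains a stable node. The nodes that are not stable therefore form a
subtree with no infinite path. This subtree is finite by K\H{o}nig's lemma, as
required.

\medskip

\textbf{Case (3)}. Over $\Kbar$, conjugate $f$ to $z^3+Bz+b$. Its critical
points are $\pm a$, where $B=-3a^2$. For $u\neq w$ we have
\begin{equation}
\label{eq:conic}
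f(u)=f(w)\iff u^2+uw+w^2=3a^2 .
\end{equation}
Applying this to $f(\pm a)=b\mp 2a^3$ gives $81b^2=B(4B^2-27)$. By hypothesis,
there is a valuation $v$ of $\Kbar$ with $3v(B)>v(3)$.

If $v(3)=0$, then $v(B)>0$ and $v(b)>0$, so $f\equiv z^3$. Otherwise, scale $v$
so that $v(3)=1$. Then $v(B)>1/3$, and hence $v(b)>-3/2$. Any fixed point
$\beta$ of $f$ therefore has $v(\beta)>-1/2$, and
\[ f(z+\beta)-\beta=z^3+3\beta z^2+(3\beta^2+B)z\equiv z^3 . \]
Either way, Case~(2) applies.
\end{proof}

\section{Proving Theorem~\ref{thm:density}}
\label{sec:density}

We first treat a transcendental root point. When the critical orbit is infinite,
which is the case we need, the next result is contained in
\cite[Theorem~6.5]{Juul}; see also \cite[Example~7.1]{BDN}. The proof below also
covers finite critical orbits, for which one may compare \cite{HLW}.

\begin{prop}
\label{prop:generic}
Let $K$ and $f$ be as in Theorem~\ref{thm:criterion}, and let $t$ be
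transcendental over $K$. Then the arboreal Galois group of $f$ over $K(t)$,
rooted at $t$, is maximal.
\end{prop}

\begin{proof}
Each $f^n-t$ is irreducible, and each $K(t,\alpha_j)=K(\alpha_j)$ is a rational
function field. By Theorem~\ref{thm:criterion}, it suffices to rule out an
identity $E_I(z)=\lambda(f(z))\,r(z)^2$ with $\lambda,r\in\Kbar(z)$.

Let $P:=\{f^i(\gamma_1),f^i(\gamma_2):1\leq i\leq\ell-1\}$, and let
$Z\subseteq P$ be the set of roots of $E_I$ of odd multiplicity. Then $|Z|$ is
even. Also $Z$ is nonempty, because the pushforward of the zero divisor of $E_I$
under $f^{\ell-1-\min I}$ is congruent modulo $2$ to
$[f^{\ell-1}(\gamma_1)]+[f^{\ell-1}(\gamma_2)]\neq 0$.

If the identity holds, then $Z$ consists of all the non-critical preimages of
the points of $f(Z)$. Say $f(Z)$ consists of $a$ critical values and $b$ other
points, so that $|Z|=a+3b$. Since $f$ is not injective on $P$, and since every
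point of $P\smallsetminus f(P)$ is a critical value, we have
\[ \max\{1,2b\}\leq|P|-|f(P)|\leq 2-a. \]
Hence $a+b\leq 1$. This is impossible, because $a+3b$ is even and positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:density}]
Fix $S$ and $\mathcal{E}$ as in Section~\ref{sec:dioph}, and let $C$ be the
constant of Lemma~\ref{lem:siegel}. In statement (1), each $f^n-x_0$ is
separable, so $x_0$ is not postcritical. The statement then follows by induction
on $n$ from Lemma~\ref{lem:siegel}, Lemma~\ref{lem:val}(1), and
Proposition~\ref{prop:level}.

For statement (2), write each $x_0$ with $H_K(x_0)\leq X$ as $a/b$ according to
\eqref{eq:ab}. Then $a$ and $b$ lie in the set $\mathcal{B}$ of elements of
$\calO_K$ whose conjugates have absolute value at most $C_0X^{1/d}$, and
$|\mathcal{B}|=O(X)$. Only $O(\log X)$ of these $x_0$ are postcritical, because
$h(c_n)$ grows exponentially. Among the others, we count the failures of each
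hypothesis of Theorem~\ref{thm:val}.

\medskip

\textbf{Step 1}. By Proposition~\ref{prop:generic} and Hilbert's irreducibility
theorem, $G_{\ell-1}$ is maximal for all $x_0$ outside a thin subset of $K$.
Such a set has $O(X)$ points with $H_K\leq X$; see
\cite[\S\S9.2 and 9.7]{Serre}.

\medskip

\textbf{Step 2}. Suppose some $f^n-x_0$ is reducible. By Case~(1) in the proof
of Theorem~\ref{thm:cases}, we have $3\mid v(b)$ for all $v\notin S$. So the
ideal $(b)$ is a cube times one of finitely many ideals, which leaves
$O(X^{1/3})$ possibilities for it. By the unit theorem, each has
$O((\log X)^d)$ generators in $\mathcal{B}$. This accounts for
$O(X^{4/3}(\log X)^d)$ points $x_0$.

\medskip

\textbf{Step 3}. Suppose some $n\geq\ell$ is exceptional for $x_0$. Then
$n=O(\log X)$ by Lemma~\ref{lem:siegel}. Fix $n$, $b$, and $e\in\mathcal{E}$,
and let $M$ be the number of $a\in\mathcal{B}$ with $bc_n-a=ey^2$ for some
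$y\in\calO_S$. We bound $M$ by Gallagher's larger sieve \cite{Gallagher}.

Modulo a prime $\fp\notin S$, these $a$ occupy at most $(\Nm\fp+1)/2$ residue
classes. By the Cauchy--Schwarz inequality, at least $2M^2/(\Nm\fp+1)-M$ ordered
pairs $a\neq a'$ are congruent modulo $\fp$. Since
$|\Nm_{K/\QQ}(a-a')|=O(X)$, we obtain for any $Y\geq 2$ that
\[ \sum_{\fp\notin S,\ \Nm\fp\leq Y}
\bigg(\frac{2M^2}{\Nm\fp+1}-M\bigg)\log\Nm\fp\leq M^2(\log X+O(1)). \]
By the estimates of Mertens and Chebyshev for $K$, the left side is at least
$M^2(2\log Y-O(1))-O(MY)$. Taking $Y$ to be a sufficiently large constant
multiple of $X^{1/2}$ gives $M=O(X^{1/2})$, uniformly in $n$, $b$, and $e$. By
\eqref{eq:square}, summing over $n$, $b$, and $e$ bounds the number of these
points $x_0$ by $O(X^{3/2}\log X)$.
\end{proof}

\section{Examples}
\label{sec:ex}

\begin{example}
\label{ex:33}
Let $K=\QQ$ and $f(z)=33z^3+9z+1$, as in \cite[Section~7]{BDN}. The critical
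points are $\pm\gamma$ with $\gamma^2=-1/11$. They map to $1\pm 6\gamma$ and then
to $c_2=-281$, after which the $c_n$ are strictly decreasing. So $\ell=2$ and
$B=9$. By Theorems~\ref{thm:open} and~\ref{thm:cases}(3), for every
non-postcritical $x_0\in\overline{\QQ}$, the arboreal Galois group over
$\QQ(x_0)$ has finite index in $\Qt_{2,\infty}$ if and only if $x_0$ is not
periodic.

Now let $x_0=-31/5$. We show that $G_\infty=\Qt_{2,\infty}$, which was checked
up to level $4$ in \cite[Example~7.2]{BDN}. Every $f^n-x_0$ is irreducible,
because $v_5(x_0)=-1$. The group $G_1$ is maximal, because
$E_1(x_0)=36\cdot 421/275$ is not a square in $\QQ(\sqrt{-3})$. Since
\[ (12\gamma)^2=-\frac{144}{11}\quad\text{and}\quad
(282+6\gamma)(282-6\gamma)=\frac{2^4\cdot 3^7\cdot 5^2}{11}, \]
every prime other than $2,3,5,11$ is good.

We have $-281\equiv 7$ and $f(7)=11383\equiv 7\pmod{144}$, so
$c_n\equiv 7\pmod{144}$ for all $n\geq 2$. Hence $c_n-x_0=-6k_n/5$, where $k_n$
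is a positive integer with $k_n\equiv-11\pmod{120}$. Thus $k_n$ is prime to $30$
and congruent to $5$ modulo $8$, so it is neither a square nor $11$ times a
square. Some good prime therefore divides $k_n$ to an odd power, and
Theorem~\ref{thm:val} applies.
\end{example}

\begin{example}
\label{ex:all}
Let $\ell\geq 2$ be arbitrary. Put $a:=5/7$ and $f_b(z):=z^3-3a^2z+b$. Then
$u:=f_b^{\ell-1}(a)$ and $w:=f_b^{\ell-1}(-a)$ are monic polynomials in $b$ of
degree $3^{\ell-2}$, and
\[ \Phi(b):=u^2+uw+w^2-3a^2\in\ZZ[1/7][b] \]
has lead coefficient $3$. Let $b$ be any root of $\Phi$. By \eqref{eq:conic}, we
have $f_b^\ell(a)=f_b^\ell(-a)$. At a place above $7$, one of the critical
values $b\mp 2a^3$ has absolute value at least $\max\{|a|^3,|b|\}$, and so its
orbit tends to infinity. Thus the critical orbit is infinite. If $u=w$, then
$\Phi(b)=0$ would give $u=\pm a$, making a critical point periodic. So the
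critical points collide at exactly the $\ell$-th iterate.

Since $\Phi(0)\equiv 0\pmod 5$, some root $b$ has positive valuation at a prime
above $5$. For that root we have $f_b\equiv z^3$, so
Theorem~\ref{thm:cases}(2) gives finite index at every algebraic root point that
is neither periodic nor postcritical.

Finally, $f_0$ is odd and maps $[-\sqrt{3}a,\sqrt{3}a]$ into the smaller
interval $[-2a^3,2a^3]$. Hence $\Phi(0)=u(0)^2-3a^2<0$, and $\Phi$ has a real
root $b$. By Theorem~\ref{thm:density}(2), the polynomial $f_b$ realizes
$\Qt_{\ell,\infty}$ over $\QQ(b)$ and $Q_{\ell,\infty}$ over $\QQ(b,\sqrt{-3})$,
in each case for a set of root points of density one.
\end{example}

\end{document}
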